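# Optimal noise-resistant quantum neural networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Noise limits the functions that a quantum neural network (QNN) can represent. We determine this limit for networks of any width and architecture that encode each input coordinate by $N$ noisy rotation gates. For targets of smoothness $s$ in any dimension, the best uniform error is $(1+o(1))(sFN\ln N)^{-s/2}$ on the normalized class, where $F$ is the asymptotic quantum Fisher information of one noisy gate. For amplitude damping of strength $\gamma$, $F=4(1-\gamma)/\gamma$. An explicit adaptive network attains this error, and its output equals a best trigonometric approximant of the target exactly. We also find the exact exponential rate for analytic targets of one variable, and show that classification with margin $a$ and error probability $\delta$ takes $\Theta(\ln(1/\delta)/(Fa^2))$ gates. All results are proved, and no experiments are reported.

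## 1 Introduction

Parameterized quantum circuits are used as function approximators and classifiers, and their noiseless theory is well developed. Schuld *et al.* showed that their outputs are Fourier series [2]. Yu *et al.* [3] and Neufeld *et al.* [4] derived approximation rates for smooth functions.

Less is known under noise. Wang proposed a noise-resistant network, RQNN, built from a penalty Hamiltonian [1]. In simulations with amplitude damping it fitted two functions and reached about 98% accuracy on one data set, but no error bound was given. Van Rossum *et al.* [5] and Lu *et al.* [6] analyzed how noise attenuates Fourier coefficients. Gonon *et al.* proved an approximation theorem for one noisy architecture [7]. For general noise their bound contains an additive infidelity term, which they remove for depolarizing noise. To our knowledge, the best accuracy attainable by a noisy network has not been determined.

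Quantum metrology supplies the quantity that decides this question. Its Fisher information bounds concern first derivatives, whereas approximation depends on very small high-frequency coefficients. We control those coefficients by evaluating the noisy gate at a complex input, and we match the resulting bound with a construction.

The contributions are as follows.

- **Smooth functions.** We find the optimal error, including its leading constant, for every qubit noise channel with $0<F<\infty$ (Theorem 1). The lower bound allows noiseless ancillas, error correction, feedback and polynomial rescaling of the output.
- **Analytic functions.** We find the exact error exponent (Theorem 2). Under amplitude damping, it equals the noiseless exponent precisely when the strip of analyticity has half-width at least $\frac12\ln\frac1{1-\gamma}$.
- **Classification.** We find the number of gates needed for a given margin and confidence, up to constant factors (Theorem 3).
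- **Noise on every qubit.** Single-qubit circuits damped after every gate attain the optimal order for smooth functions. For $\gamma<1/2$, layered circuits with all qubits damped attain the optimal constant (Proposition 2).

Section 2 reviews the background. Section 3 analyzes what can be learned from noisy gates, and Section 4 builds the network. Section 5 proves and discusses the main theorems, and Section 6 concludes.

## 2 Related work

This section fixes the noise model, recalls the Fisher information of a channel, and defines the networks. Table 1 lists the notation.

**Table 1. Notations**

| Notation | Description |
|---|---|
| $\mathbb T^d$ | Input space $(\mathbb R/2\pi\mathbb Z)^d$ |
| $\Lambda_x$ | Noisy encoding gate |
| $N$ | Encoding gates per coordinate in one run |
| $F$ | Asymptotic Fisher information per gate |
| $\mathcal Q_N$ | Set of network outputs |
| $E_R(f)$ | Best approximation error at degree $R$ |
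| $\gamma$, $\eta=1-\gamma$ | Damping and survival probabilities |

### 2.1 Preliminary

**Noisy encoding gate:** Let $G=|1\rangle\langle1|$ and $U(x)=e^{ixG}$. For a fixed qubit channel $\mathcal N$, put
$$\Lambda_z(\rho)=\mathcal N\big(e^{izG}\rho\,e^{-izG}\big),\qquad z\in\mathbb C .$$
For real $z$ this is a rotation followed by noise. Other rotation axes are covered by absorbing a unitary into $\mathcal N$.

**Amplitude damping:** This channel has Kraus operators $K_0=\mathrm{diag}(1,\sqrt\eta)$ and $K_1=\sqrt\gamma\,|0\rangle\langle1|$, with $0<\gamma<1$.

**Diamond norm:** The norm $\|\cdot\|_\diamond$ is submultiplicative and equals $1$ on channels. For a qubit map it is attained on an operator $|\psi\rangle\langle\chi|$, where $\psi,\chi$ are unit vectors on two qubits [14].

**Best approximation:** Norms of functions are sup norms. A trigonometric polynomial has *degree $R$* if its frequencies lie in the Euclidean ball $|k|\le R$. We write $E_R(f)$ for the distance from $f$ to such polynomials. A polynomial $P$ of degree $R$ satisfies Bernstein's inequality $|P(x+iy)|\le e^{R|y|}\|P\|$.

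### 2.2 Fisher Information of a Noisy Gate

Let $V=\sum_iK_i\otimes|i\rangle$ be a Stinespring isometry of $\mathcal N$. Define
$$F=4\min\big\{\|V^\dagger M^2V-G^2\| : V^\dagger MV=G\big\},\tag{1}$$
where $M$ ranges over Hermitian operators on the environment. This optimization comes from [8], [9].

Throughout, we assume that the constraint in (1) is feasible and that $\mathcal N(|1\rangle\langle0|)\ne0$. Amplitude damping satisfies both assumptions for every rotation axis, because it is invertible as a linear map and the $K_i^\dagger K_j$ span all $2\times2$ matrices. For the $Z$ axis the constraint forces $M=\mathrm{diag}(0,1/\gamma)$, so $F=4\eta/\gamma$.

We use the following result of Zhou and Jiang [10, Theorem 2]. *Let $I_n$ be the largest quantum Fisher information of $(\Lambda_x^{\otimes n}\otimes\mathrm{id})(\rho)$ at $x=0$, over all inputs $\rho$ with an ancilla. Then $I_n/n\to F$.* Since $I_n\ge nI_1>0$, we have $0<F<\infty$.

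### 2.3 Parameterized Quantum Circuit

A *network* acts on a finite register of any size. It interleaves arbitrary $x$-independent channels with at most $N$ gates $\Lambda_{x_j}$ for each coordinate $j$. It then measures and returns a number of modulus at most $1$. Intermediate measurements and feed-forward are allowed, and the circuit may be drawn at random, independently of $x$.

The *output* $g(x)$ is the mean of the returned number. We write $\mathcal Q_N$ for the outputs with real readout and $\mathcal Q_N^{\mathbb C}$ for those with complex readout. Both are convex sets of trigonometric polynomials.

This model includes the re-uploading circuits of [2], [5] with rotation encoding. It also includes the RQNN of [1] whenever noise follows its encoding rotations.

## 3 Adaptive Phase Learning

We first bound every network, and then give a circuit that learns $x$ as accurately as this bound permits.

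### 3.1 The Model at Complex Inputs

Define $\varphi(y)=\ln\|\Lambda_{iy}\|_\diamond$ for real $y$. The proof below uses the freedom in the environment from [8], [9], but with a non-unitary operator. Complex-analytic bounds on bounded estimators also occur in classical population recovery [13].

**Lemma 1.**

(a) Every $g\in\mathcal Q_N^{\mathbb C}$ satisfies $|g(x+iy)|\le\exp\big(N\sum_j\varphi(y_j)\big)$.

(b) The function $\varphi$ is even, $0\le\varphi(y)\le|y|$, and $\varphi(y)\le Fy^2/2+O(|y|^3)$ as $y\to0$.

(c) For amplitude damping and $y\ge0$,
$$\varphi(y)=\tfrac12\ln\Big(\eta e^{2y}+\frac{\gamma^2}{1-\eta e^{-2y}}\Big).\tag{2}$$

*Proof.* (a) Condition on the random choice of circuit. Then $g(z)$ is obtained by applying channels and maps $\Lambda_{z_j}$ to a state, and taking the trace against an operator of norm at most $1$. The maps $\Lambda_{x+iy}$ and $\Lambda_{iy}$ differ by a unitary channel, so submultiplicativity gives the bound.

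(b) Evenness follows from $\Lambda_{-iy}(\rho^\dagger)=\Lambda_{iy}(\rho)^\dagger$. The map $\Lambda_{iy}$ preserves the trace, so $\varphi\ge0$. Also $\|\Lambda_{iy}\|_\diamond\le\|e^{-yG}\|\,\|e^{yG}\|=e^{|y|}$.

For Hermitian $M$ on the environment, put $L_y=e^{yM}Ve^{-yG}$. Cyclicity of the partial trace gives $\Lambda_{iy}(\rho)=\mathrm{tr}_E(L_y\rho L_{-y}^\dagger)$. Hence
$$\|\Lambda_{iy}\|_\diamond\le\|L_y\|\,\|L_{-y}\|.\tag{3}$$
Take $M$ optimal in (1). Since $V^\dagger MV=G$, the linear term cancels in
$$L_y^\dagger L_y=e^{-yG}V^\dagger e^{2yM}Ve^{-yG}=I+2y^2(V^\dagger M^2V-G^2)+O(|y|^3).$$
Thus $\|L_{\pm y}\|^2\le1+Fy^2/2+O(|y|^3)$, and (3) gives the claim.

(c) Let $y>0$ and $D=1-\eta e^{-2y}\ge\gamma$. Put
$$m=\eta e^{2y}+\gamma^2/D=1+4\eta\sinh^2(y)/D\ge1 .$$
Choose $M=\mathrm{diag}(0,M_1)$ with $\gamma e^{2y(M_1-1)}=D$. Then $L_y^\dagger L_y=I$ and $L_{-y}^\dagger L_{-y}=\mathrm{diag}(1,m)$, so (3) gives $\|\Lambda_{iy}\|_\diamond\le\sqrt m$.

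Conversely, let $p=\gamma^2/(D^2m)\le1$ and $\psi=\sqrt{1-p}\,|00\rangle+\sqrt p\,|11\rangle$. The image of $|\psi\rangle\langle11|$ under $\Lambda_{iy}\otimes\mathrm{id}$ is
$$\sqrt\eta\,e^{y}\big(\sqrt{1-p}\,|00\rangle+\sqrt{p\eta}\,e^{-y}|11\rangle\big)\langle11|+\gamma\sqrt p\,|01\rangle\langle01| .$$
Its trace norm is $\sqrt\eta\,e^y\sqrt{1-pD}+\gamma\sqrt p=\sqrt m$. ∎

### 3.2 Parameterized Quantum Circuit for Phase Learning

A *probe* is a circuit with $n$ encoding gates that returns a bounded real variable $Y$. Its mean $\mu(t)$ at input $t$ must satisfy $\mu(0)=0$ and $\mu'(0)=1$. If $v(t)$ is its variance, its *efficiency* is $J=1/(nv(0))$.

Probes with efficiency arbitrarily close to $F$ exist. Take an input attaining $I_n$, measure its symmetric logarithmic derivative, and divide the outcome by $I_n$. This gives $J=I_n/n$.

The circuit has two stages, as is customary in quantum estimation [11].

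**Stage 1.** Choose a Pauli observable $O$ with $w=\mathrm{tr}[O\,\mathcal N(|1\rangle\langle0|)]\neq0$. Prepare $(|0\rangle+e^{i\theta}|1\rangle)/\sqrt2$ with $\theta$ uniform, apply $\Lambda_x$, and measure $O$. The outcome $S=\pm1$ has mean $\mathrm{const}+\mathrm{Re}(we^{i(x+\theta)})$. Therefore
$$\zeta=2Se^{-i\theta}/w\tag{4}$$
has mean $e^{ix}$, and the law of $\zeta e^{-ix}$ does not depend on $x$. Repeat this $N_1=\lfloor N^{0.9}\rfloor$ times, and let $x_0$ be the argument of the sum.

**Stage 2.** Run $q=\lfloor(N-N_1)/n\rfloor$ independent probes, with $U(-x_0)$ inserted before each encoding gate. Return $\hat x=x_0+\bar Y$, where $\bar Y$ is the average of the outcomes.

**Lemma 2.** Put $\sigma^2=v(0)/q=(1+o(1))/(JN)$. The law of $\hat x-x\in\mathbb T$ does not depend on $x$, and $\mathbb E|\hat x-x|^2\le(1+o(1))\sigma^2$. For each fixed $C$, uniformly in integers $|k|\le C\sqrt{N\ln N}$,
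$$\lambda_k:=\mathbb E\,e^{ik(\hat x-x)}=e^{-\sigma^2k^2/2}\big(1+O(N^{-1/3})\big).\tag{5}$$

*Proof.* The law of $t=x-x_0$ does not depend on $x$, and Stage 2 depends only on $t$. By Hoeffding's inequality, $|t|\le N^{-0.44}$ except with probability $O(e^{-cN^{0.02}})$.

Fix such a $t$. Since $Y$ is bounded, for small $u$ and uniformly in $t$,
$$\ln\mathbb E_te^{iuY}=iu\mu(t)-u^2v(t)/2+O(|u|^3).$$
Taking $u=k/q$ gives
$$\mathbb E_t\,e^{ik(\bar Y-t)}=\exp\Big(ik(\mu(t)-t)-\frac{k^2v(t)}{2q}+O\big(|k|^3/q^2\big)\Big).$$
Here $\mu(t)-t=O(t^2)$ and $v(t)-v(0)=O(|t|)$. The exponent therefore differs from $-\sigma^2k^2/2$ by
$$O\big(N^{-0.38}\ln^{1/2}N+N^{-0.44}\ln N+N^{-1/2}\ln^{3/2}N\big)=O(N^{-1/3}).$$
The exceptional event is negligible because $e^{-\sigma^2k^2/2}\ge N^{-O(1)}$. This proves (5). Finally, $\mathbb E_t(\bar Y-t)^2=v(t)/q+O(t^4)=(1+o(1))\sigma^2$. ∎

## 4 Noise-resistant quantum neural network

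We now add a readout that cancels the estimation error in the mean.

### 4.1 The framework of the network

Fix $s,L>0$, and let
$$\mathcal W=\{f\in C(\mathbb T^d,\mathbb R):\ \|f\|\le\tfrac12,\ E_R(f)\le LR^{-s}\text{ for all }R\ge1\}.$$
By the theorems of Jackson and Bernstein, this is a Hölder–Zygmund class of order $s$.

Run the circuit of Section 3.2 independently in each coordinate. To represent a real polynomial $T$, return $h(\hat x)$, where
$$\hat h(k)=\hat T(k)\big/(\lambda_{k_1}\cdots\lambda_{k_d}).\tag{6}$$
The function $h$ is real, and $\mathbb E\,h(\hat x)=T(x)$ for all $x$. The task is to keep $h$ bounded. Deconvolution up to frequencies of order $\sqrt{N\ln N}$ was used in Gaussian statistics by Lepski *et al.* [12].

We allow readouts bounded by $N^\beta$, with $\beta\ge0$. This covers error mitigation by rescaling at polynomial sampling cost.

**Proposition 1.** Fix a probe of efficiency $J$ and $\varepsilon\in(0,1)$, and let $R=(1-\varepsilon)\sqrt{(s+2\beta)JN\ln N}$. For all large $N$ and all $f\in\mathcal W$, a best approximant $T_R$ of $f$ of degree $R$ has readout $\|h\|\le N^\beta$.

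*Proof.* Let $\mathcal G$ be the Fourier multiplier $e^{\sigma^2|k|^2/2}$, and let $Z$ be a standard Gaussian vector in $\mathbb R^d$. Then $\mathcal GP(x)=\mathbb E\,P(x+i\sigma Z)$. For $P$ of degree $r$, Bernstein's inequality gives
$$\|\mathcal GP\|\le\Gamma(\sigma r)\|P\|,\qquad\Gamma(u):=\mathbb E\,e^{u|Z|}.$$
We have $\Gamma(u)\to1$ as $u\to0$. The inequality $2u|Z|\le(1+\varepsilon)u^2+|Z|^2/(1+\varepsilon)$ gives $\Gamma(u)\le Ce^{(1+\varepsilon)u^2/2}$. Hence, for large $N$,
$$\Gamma(\sigma R)\le CN^{(1-\varepsilon)(s/2+\beta)}.$$

Put $R_j=2^{-j}R$, and choose $l$ with $N^{1/4}\le R_l<2N^{1/4}$. Write
$$T_R=T_{R_l}+\sum_{j<l}(T_{R_j}-T_{R_{j+1}}).$$
The $j$th difference has degree $R_j$ and norm at most $2^{s+1}LR_j^{-s}$. After applying $\mathcal G$, the contributions are as follows.

- The term $T_{R_l}$ contributes at most $\frac12+o(1)$, because $\sigma R_l\to0$.
- The differences with $R_j\le\sqrt N$ contribute $O(N^{-s/4})$.
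- The other differences contribute $O(N^{-s/2}\,\Gamma(\sigma R))=o(N^\beta)$.

Thus $\|\mathcal GT_R\|\le\frac12+o(N^\beta)$.

We obtain $h$ from $\mathcal GT_R$ by applying, in each coordinate, the multiplier $\rho_k=e^{-\sigma^2k^2/2}/\lambda_k$. By Cauchy–Schwarz and Parseval in that coordinate, its norm on polynomials of degree $R$ is at most
$$1+\Big(\sum_{|k|\le R}|\rho_k-1|^2\Big)^{1/2}=1+O(R^{1/2}N^{-1/3})=1+o(1).$$
So $\|h\|\le N^\beta$ for large $N$. ∎

### 4.2 The algorithm for the network

**Algorithm 1.** *Input:* a target $f$, a probe, the budget $N$, and a data point $x$.

1. Compute $T_R$ and the readout (6). This step does not depend on $x$.
2. Run Stage 1 in each coordinate to obtain $x_0$.
3. Run Stage 2 with the feedback rotation $U(-x_0)$ to obtain $\hat x$.
4. Return $h(\hat x)$.

The algorithm does not need noiseless qubits.

**Proposition 2.** Let $\mathcal N$ be amplitude damping.

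(a) For every $\gamma\in(0,1)$ and $n\ge1$, Algorithm 1 can be run with single-qubit gates only, each followed by damping, with efficiency
$$J_n=n\eta^{n+3}/(1-\gamma^2).$$
For $n=\lceil1/\gamma\rceil$, we have $F/J_n\to4e$ as $\gamma\to0$.

(b) Let $\gamma<1/2$. Call an arbitrary unitary followed by a round of encoding rotations a layer. Algorithm 1 can be run with all qubits damped after every layer, with efficiency arbitrarily close to $F$.

*Proof.* (a) Apply a Hadamard gate, $n$ encoding rotations and one final rotation, and measure $Z$. Damping commutes with $U(x)$, so the feedback can be merged into the final rotation.

Before that rotation, the transverse Bloch vector has length $\eta^{(n+1)/2}$ and angle $nx$. The last damping maps the $Z$ component $z$ to $\gamma+\eta z$. For a suitable final rotation, the outcome $S$ thus has mean $\gamma+\eta^{(n+3)/2}\sin(nt)$. Then $Y=(S-\gamma)/(n\eta^{(n+3)/2})$ is a probe of efficiency $J_n$.

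The same circuit with $n=1$ gives an outcome of mean $\gamma+\eta^2\cos(x+\theta)$, which is the form required in Stage 1.

(b) The probes obtained from [10] use one parallel round of encoding gates. For $\gamma<1/2$, amplitude damping has positive quantum capacity [15]. So the first unitary can encode the ancilla, and the second can decode it, with arbitrarily small diamond-norm error. Work qubits wait in $|0\rangle$, which damping fixes.

The second unitary also rotates into the measurement basis and copies each outcome bit many times. Taking the OR of the copies makes the error from the last damping arbitrarily small.

The mean and second moment of $Y$ are trigonometric polynomials of fixed degree, uniformly close to their ideal values. Hence $\mu'(0)$ and $v(0)$ are close as well. Recentering and rescaling $Y$ gives the required probe. Stage 1 works as in (a). ∎

## 5 Results and discussion

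We treat the two tasks considered in [1], function simulation and classification.

### 5.1 Simulating Mathematical Functions

**Theorem 1.** Let $d\ge1$, $s>0$ and $\beta\ge0$, and put $K_N=\sqrt{(s+2\beta)FN\ln N}$. For each $\varepsilon\in(0,1)$ there is $c>0$ such that, for all large $N$ and every $f\in\mathcal W$,
$$E_{(1+\varepsilon)K_N}(f)-N^{-s/2-c}\ \le\ \mathrm{dist}(f,N^\beta\mathcal Q_N)\ \le\ E_{(1-\varepsilon)K_N}(f).\tag{7}$$
Consequently,
$$\sup_{f\in\mathcal W}\mathrm{dist}(f,N^\beta\mathcal Q_N)=(1+o(1))\,L\,\big((s+2\beta)FN\ln N\big)^{-s/2}.\tag{8}$$

The lower bound uses a standard kind of estimate for analytic functions.

**Lemma 3.** Let $g$ be a trigonometric polynomial with $|g(x+iy)|\le B$ for $|y|\le\tau$. If $R\tau\ge1$ and $0<\epsilon<1$, then $E_R(g)\le C_{d,\epsilon}Be^{-(1-\epsilon)R\tau}$.

*Proof.* For a function $m$ on $\mathbb R^d$, let $m_r$ denote the Fourier multiplier $m(k/r)$. Choose a smooth radial $\chi$ that equals $1$ for $|\xi|\le1-\epsilon/4$ and $0$ for $|\xi|\ge1$. With $\psi(\xi)=\chi(\xi/2)-\chi(\xi)$,
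$$g-\chi_Rg=\sum_{j\ge0}\psi_{2^jR}\,g .$$
Split $\psi$ into finitely many smooth pieces $\psi'$, each supported in a half-space $\xi\cdot e\ge1-\epsilon/2$ for some unit vector $e$. Then
$$\psi'_rg=m_r\big[g(\cdot-i\tau e)\big],\qquad m(\xi)=\psi'(\xi)e^{-r\tau\xi\cdot e}.$$
The function $m$ is supported in $|\xi|\le2$. Its derivatives up to order $d+1$ are at most
$$C(1+r\tau)^{d+1}e^{-(1-\epsilon/2)r\tau}\le C'e^{-(1-\epsilon)r\tau}.$$
So its inverse Fourier transform has $L^1$ norm $O(e^{-(1-\epsilon)r\tau})$, and this bounds the norm of $m_r$. Sum over the pieces and over $r=2^jR$. ∎

*Proof of Theorem 1.* The upper bound is Proposition 1, applied with $\varepsilon/2$ and with $J$ close enough to $F$.

For the lower bound, let $g\in N^\beta\mathcal Q_N$, $R=(1+\varepsilon)K_N$ and $\tau=R/(FN)$. Then
$$R\tau=(1+\varepsilon)^2(s+2\beta)\ln N,\qquad N\tau^3\to0 .$$
Lemma 1 gives $|g(x+iy)|\le N^\beta e^{R\tau/2+o(1)}$ for $|y|\le\tau$. By Lemma 3 with a small enough $\epsilon$,
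$$E_R(g)\le CN^{\beta-(1-2\epsilon)(1+\varepsilon)^2(s/2+\beta)}\le N^{-s/2-c}.$$
Since $E_R(f)\le\|f-g\|+E_R(g)$, this proves (7).

For (8), take $n=\lfloor(1+\varepsilon)K_N\rfloor+1$ and $f=Ln^{-s}\cos(nx_1)$. By equioscillation, $E_r(f)=Ln^{-s}$ for $r<n$, and $E_r(f)=0$ otherwise. Thus $f\in\mathcal W$ for large $N$. Apply (7), use $N^{-s/2-c}=o(K_N^{-s})$, and let $\varepsilon\to0$. ∎

For $d=1$ and integer $s$, the Favard–Akhiezer–Krein theorem [16] states that $\sup E_{n-1}(f)=\mathcal K_sLn^{-s}$ over $\|f^{(s)}\|\le L$. Here $\mathcal K_s$ is the Favard constant, and the extremal function has norm $\mathcal K_sLn^{-s}$. So on the class $\|f\|\le\frac12$, $\|f^{(s)}\|\le L$, the optimal error under amplitude damping with $\beta=0$ is
$$(1+o(1))\,\mathcal K_sL\Big(\frac{\gamma}{4s(1-\gamma)N\ln N}\Big)^{s/2}.$$

For analytic targets the whole function $\varphi$ matters. Let $d=1$ and $b>0$. Let $\mathcal A_b$ be the set of real $f$ with $\|f\|\le\frac12$ and $|\hat f(k)|\le Le^{-b|k|}$.

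**Theorem 2.** We have
$$\lim_{N\to\infty}-\frac1N\ln\sup_{f\in\mathcal A_b}\mathrm{dist}(f,\mathcal Q_N)=b\,\kappa(b),\qquad\kappa(b)=\inf_{y>b}\frac{\varphi(y)}{y-b}\le1 .$$
For amplitude damping, $\varphi$ is given by (2), and $\kappa(b)=1$ if and only if $b\ge\frac12\ln(1/\eta)$.

*Proof.* The inequality $\kappa\le1$ follows from $\varphi(y)\le y$. In (2), $\varphi(y)-y$ exceeds $\frac12\ln\eta$ and tends to it as $y\to\infty$. This proves the last claim.

*Lower bound on the error.* Let $\kappa'>\kappa(b)$. Choose $y>b$ with $\varphi(y)<\kappa'(y-b)$, and put $k=\lceil\kappa'N\rceil$. By Lemma 1, every $g\in\mathcal Q_N$ has
$$|\hat g(k)|\le e^{N\varphi(y)-ky}=o(e^{-bk}).$$
For large $N$, the target $2Le^{-bk}\cos kx$ lies in $\mathcal A_b$ and is therefore at distance at least $Le^{-bk}/2$ from $\mathcal Q_N$.

*Upper bound on the error.* Let $0<\kappa'<\kappa(b)$. Call $(n,k,A)$ *attainable* if $A>0$ and $Ae^{ikx}\in\mathcal Q_n^{\mathbb C}$. We need four facts.

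(i) If $(n,k,A)$ and $(n',k',A')$ are attainable, so is $(n+n',k+k',AA')$. Run both networks and multiply their readouts.

(ii) By (4), $(1,1,A_1)$ is attainable with $A_1=|w|/2$.

(iii) For $y>0$ we have $\varphi(y)>0$. Indeed, Lemma 1 applied to the readout $e^{i\hat x}$ gives $|\lambda_1|e^y\le e^{N\varphi(y)}$, and $\lambda_1\to1$.

(iv) For all $y>0$ and $n\ge1$, some attainable $(n,k,A)$ has $Ae^{ky}\ge e^{n\varphi(y)}/(4n+2)$.

To prove (iv), choose unit vectors $\psi,\chi$ and a unitary $W$ such that
$$u(z)=\mathrm{tr}\big[W(\Lambda_z\otimes\mathrm{id})(|\psi\rangle\langle\chi|)\big]$$
satisfies $|u(-iy)|=e^{\varphi(y)}$. Prepare $(|0\rangle\psi^{\otimes n}+|1\rangle\chi^{\otimes n})/\sqrt2$ and apply one encoding gate to each copy. The operator $|1\rangle\langle0|\otimes W^{\otimes n}$ is an average of two unitaries. Measuring one of them at random and returning its eigenvalue shows that $g=u^n/2\in\mathcal Q_n^{\mathbb C}$.

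Evaluating $g$ at $-iy$, some $|k|\le n$ has $|\hat g(k)|e^{ky}\ge e^{n\varphi(y)}/(4n+2)$. Now shift the input by a uniform $\theta$, and multiply the readout by $e^{-ik\theta}$ and a constant phase. The output becomes $|\hat g(k)|e^{ikx}$, which proves (iv).

Let $\mathcal C$ be the closure of the set of points $(k/n,-(\ln A)/n)$ over attainable triples. It is convex by (i). We claim that it meets the open wedge
$$\Omega=\{(p,r):p>\kappa',\ r<bp\}.$$
Otherwise there are $(y,\alpha)\neq0$ and $\ell$ such that $yp-\alpha r\le\ell$ on $\mathcal C$ and $yp-\alpha r\ge\ell$ on $\Omega$. The second inequality forces
$$\alpha\ge0,\qquad y\ge\alpha b,\qquad\ell\le\kappa'(y-\alpha b).$$
If $\alpha=0$, then $p\le\kappa'<1$ on $\mathcal C$, contradicting (ii). So we may take $\alpha=1$. Letting $n\to\infty$ in (iv) gives $\varphi(y)\le\kappa'(y-b)$. By (iii), $y>b$, and this contradicts $\kappa'<\kappa(b)$.

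Hence some $(n,k_0,e^{-b'k_0})$ is attainable with $k_0>\kappa'n$ and $0\le b'<b$. For $1\le k\le\kappa'N$, combine $\lfloor k/k_0\rfloor$ copies of it with fewer than $k_0$ copies of (ii). For large $N$ this uses at most $N$ gates, and it produces frequency $k$ with amplitude at least $A_1^{k_0}e^{-b'k}$. Therefore every $f\in\mathcal A_b$ has
$$2\,\mathrm{Re}\big(\hat f(k)e^{ikx}\big)\in w_k\mathcal Q_N,\qquad w_k=2LA_1^{-k_0}e^{-(b-b')k}.$$

Fix $k_1$ with $\sum_{k>k_1}w_k\le\frac18$. The Fourier sum of $f$ up to $k_1$ then has norm at most $\frac58$. Since $\lambda_k\to1$ for each fixed $k$, the readout (6) places this sum in $\frac78\mathcal Q_N$ for large $N$, uniformly in $f$. By convexity, the Fourier sum up to $\kappa'N$ lies in $\mathcal Q_N$. Its error is $O(e^{-b\kappa'N})$. ∎

### 5.2 Data Classification

Let $N^*(a,\delta)$ be the least $N$ with the following property. For any two subsets of $\mathbb T^d$ at distance at least $2a$, some network labels each of their points correctly, in one run, with probability at least $1-\delta$.

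**Theorem 3.** There are absolute constants $c,C>0$, and $a_0=a_0(\mathcal N,d)>0$, such that for $a\le a_0$ and $\delta\le1/4$,
$$c\,\frac{\ln(1/\delta)}{Fa^2}\le N^*(a,\delta)\le Cd\,\frac{\ln(1/\delta)}{Fa^2}.$$

*Proof.* For the upper bound, use a probe with $J\ge F/2$ and take $N=\lceil12d/(Fa^2)\rceil$. For small $a$, Lemma 2 gives $\mathbb E|\hat x-x|^2\le3d/(FN)\le a^2/4$. Returning the class nearest to $\hat x$ errs with probability at most $1/4$. A majority vote over $O(\ln(1/\delta))$ repetitions reduces this to $\delta$.

For the lower bound, take the classes $\{-4a\le x_1\le-a\}$ and $\{x_1=a\}$. Fix the other coordinates, and let $p(x_1)$ be the probability of the second label. For small $a$, Lemma 1 gives $|p(z)|\le e^{16NFa^2}$ on the disc $|z|\le4a$. Moreover, $|p|\le\delta$ on $[-4a,-a]$, and $p(a)\ge1-\delta$.

Slit the disc along $[-4a,-a]$, and let $\omega>0$ be the harmonic measure of the slit seen from $a$. By scale invariance, $\omega$ is an absolute constant. The two-constants theorem [17] gives
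$$\ln(1-\delta)\le\omega\ln\delta+16NFa^2 .$$
This proves the bound for $\delta$ below an absolute constant $\delta_0$. For larger $\delta\le1/4$, a majority vote over a fixed number of repetitions first reduces the error to $\delta_0$. ∎

For constant $\delta$, this order follows from known metrology bounds [10]. The new part is the factor $\ln(1/\delta)$ in the lower bound for adaptive networks.

### 5.3 Discussion

Table 2 compares the results with earlier work.

**Table 2. Guarantees for function simulation**

| Work | Noise | Error guarantee | Lower bound for all noisy architectures |
|---|---|---|---|
| Wang [1] | Amplitude damping | Simulations | No |
| Neufeld *et al.* [4] | None | Jackson-type uniform rate | No |
| Van Rossum *et al.* [5] | Pauli, damping | Attenuation formulas | No |
| Gonon *et al.* [7] | General | $L^2$ bound with an infidelity term, removable for depolarizing noise | No |
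| This work | Qubit channels with $0<F<\infty$ | Uniform error, sharp constant or exponent | Yes |

Noise at a fixed rate causes no error floor. For smooth targets, however, it reduces the usable degree from $N$ to $\sqrt{sFN\ln N}$. No penalty Hamiltonian or other input-independent processing can avoid this loss. Rescaling the output by $N^\beta$ changes only the constant.

The results have four limits of scope.

- Theorems 1 and 2 concern expectation values at fixed noise as $N\to\infty$. Estimating an output to accuracy $\epsilon$ takes $O(N^{2\beta}\epsilon^{-2})$ runs.
- The constructions assume that the noise channel is known.
- The input is the angle of a fixed gate. Multiplying $x$ by trainable weights before encoding, as in [7], is a different resource, so those rates are not directly comparable with ours.
- Channels for which (1) is infeasible, such as bit flips after a $Z$ rotation, are not treated.

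## 6 Conclusion

We have determined how well noisy QNNs with rotation encoding can approximate functions. The Fisher information of the noisy gate fixes the optimal error for smooth targets, and the diamond norm of the gate at imaginary inputs fixes the exponent for analytic targets. An adaptive circuit with a deconvolving readout attains the first bound and classifies with the optimal order of gates. The sharp constant for classification remains open. So does the sharp approximation constant for local circuits in which every gate is noisy.
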